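\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\myparagraph}[1]{\par\medskip\noindent{\bf #1~}}

\title{Annuli and Plane Waves:\\ The Li--Yau inequality for all eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The first Laplace eigenvalue of a closed Riemannian $n$-manifold is controlled
by its conformal volume $V_c$, an invariant defined through conformal maps into
spheres of arbitrary dimension. This is the inequality of Li and Yau for
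surfaces and of El Soufi and Ilias in general. Its known extension to higher
eigenvalues has a constant that grows with the dimension of the target sphere,
and therefore gives no bound in terms of $V_c$. We remove this dependence and
prove that
\[
\lambda_k\,\Vol^{2/n}\le C\,n\,\min\{n,\log(k+1)\}\,(k\,V_c)^{2/n}
\qquad(k\ge1)
\]
with an absolute constant $C$.

The proof has two parts. First, we decompose a measure on an arbitrary compact
metric space, with no doubling assumption. Second, we extract many test
functions from each heavy piece by averaging plane waves. The same method
extends the Bourguignon--Li--Yau inequality for K\"ahler metrics to all
eigenvalues with an absolute constant. It also shows that the best constant in
Korevaar's theorem, for conformal classes containing a metric of nonnegative
Ricci curvature, has order exactly $n$, uniformly in $k$.
\end{abstract}

\section{Introduction}
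\label{sec:intro}

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $n\ge2$, and
let $0=\lambda_0<\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of its
Laplacian. A basic problem of spectral geometry is to bound
$\lambda_k\Vol(M,g)^{2/n}$ by quantities that depend only on the conformal class
of $g$. Two kinds of test functions are commonly used for this purpose: balanced
coordinates and disjoint cutoffs.

Balanced coordinates go back to Hersch~\cite{Hersch}. One maps $M$ conformally
into a sphere $S^N$, moves the center of mass to the origin by a M\"obius
transformation, and tests with the coordinate functions. In this way Li and
Yau~\cite{LY} for $n=2$, and El Soufi and Ilias~\cite{EI} for all $n$, proved
\begin{equation}\label{eq:first}
\lambda_1\Vol(M,g)^{2/n}\le n\,V_c(M)^{2/n}.
\end{equation}
Here $V_c(M)=\inf_N V_c(N,M)$ is the conformal volume, recalled in
Section~\ref{sec:prelim}. The infimum over $N$ can be taken because the constant
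does not depend on $N$. Bourguignon, Li and Yau~\cite{BLY} proved an analogue
for holomorphic maps of K\"ahler manifolds into $\CP^N$.

Disjoint cutoffs reach every eigenvalue. Korevaar~\cite{Korevaar} used them to
prove $\lambda_k\Vol^{2/n}\le C_nk^{2/n}$ when $g$ is conformal to a metric of
nonnegative Ricci curvature. Grigor'yan, Netrusov and Yau~\cite{GNY} turned the
construction into a theorem about disjoint annuli in doubling metric spaces.
Applying that theorem in $S^N$, Kokarev~\cite{KokConf} obtained
\begin{equation}\label{eq:kokarev}
\lambda_k\Vol(M,g)^{2/n}\le C(n,N)\,\bigl(k\,V_c(N,M)\bigr)^{2/n},
\end{equation}
and he proved a corresponding K\"ahler bound in~\cite{KokKahler}. These
arguments lose a power of the doubling constant, which is exponential in $N$.
Consequently one cannot take the infimum over $N$ in~\eqref{eq:kokarev}. This
leaves the question whether~\eqref{eq:first} itself extends to all eigenvalues.

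\myparagraph{New work.}
We answer this question positively. Throughout, $C$ and $c$ denote positive
absolute constants whose values may change from line to line.

\begin{theorem}\label{thm:conformal}
For every closed connected Riemannian $n$-manifold $(M,g)$, $n\ge2$, and every
$k\ge1$,
\[
\lambda_k\Vol(M,g)^{2/n}\le C\,n\,\min\{n,\log(k+1)\}\,
\bigl(k\,V_c(M)\bigr)^{2/n}.
\]
In particular, $\lambda_k\,\mathrm{Area}(M,g)\le C\,k\,V_c(M)$ for surfaces.
\end{theorem}

The dependence on $n$ has the optimal order both for $k=1$ and as $k\to\infty$.
The next result is the K\"ahler counterpart.

\begin{theorem}\label{thm:kahler}
Let $(M,\omega)$ be a closed connected K\"ahler manifold of complex dimension
$n$, and let $\phi:M\to\CP^N$ be holomorphic and nonconstant. Then for every
$k\ge1$,
\[
\lambda_k\le C\,n\,k\,\deg_\omega\phi,\qquad\text{where}\quad
\deg_\omega\phi=
\frac{\int_M\phi^*\omega_{FS}\wedge\omega^{n-1}}{\int_M\omega^n}.
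\]
\end{theorem}

Finally, we determine the order of Korevaar's constant.

\begin{theorem}\label{thm:ricci}
Let $g$ be conformal to a metric of nonnegative Ricci curvature on a closed
connected $n$-manifold $M$, $n\ge2$. Then
$\lambda_k\Vol(M,g)^{2/n}\le C\,n\,k^{2/n}$ for every $k\ge1$. In each
dimension there is a flat torus with
$\lambda_k\Vol^{2/n}\ge c\,n\,k^{2/n}$ for every $k\ge1$.
\end{theorem}

Without doubling, we cannot insist on pieces of roughly equal mass. The
decomposition in Section~\ref{sec:decomp} therefore returns either many annuli
or a family of separated cells, which may be very heavy. A cell that is wide
compared with the local scale of the measure is guaranteed to be
correspondingly heavy. In Section~\ref{sec:waves}, we multiply the cutoff of
each cell by random plane waves. If a cell has $u$ times the target mass, the
waves cost a factor of order $\log u$ in energy, while the extra mass gains a
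power of $u$. Section~\ref{sec:applications} derives the three theorems.

\myparagraph{Remark.}
Bounds on higher eigenvalues that do not involve the codimension are known for
the \emph{induced} metric of a submanifold, in terms of its mean
curvature~\cite{EHI}. Here $g$ is an arbitrary metric in the conformal class,
and its volume may concentrate at many places and scales. To our knowledge,
\cite{KokConf,KokKahler} and \cite{Korevaar,GNY} are the closest earlier results
in this setting.

\section{Preliminaries}
\label{sec:prelim}

We write $B(x,t)$ for a closed ball and $\omega_n$ for the volume of the unit
ball of $\R^n$. Recall that $\omega_n^{2/n}\le 2\pi e/n$.

\myparagraph{Conformal volume.}
Let $g_S$ be the round metric of the unit sphere $S^N\subset\R^{N+1}$.

\begin{definition}[\cite{LY}]
For a conformal immersion $\phi:M\to S^N$, put
\[
V_c(\phi)=\sup_\gamma\Vol\bigl(M,(\gamma\circ\phi)^*g_S\bigr),
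\]
where $\gamma$ ranges over the M\"obius transformations of $S^N$. Then
$V_c(N,M)$ is the infimum of $V_c(\phi)$ over all such $\phi$, and
$V_c(M)=\inf_NV_c(N,M)$.
\end{definition}

\myparagraph{The mass radius.}
Let $(X,d)$ be a compact metric space with a Borel probability measure $\mu$
that has no atoms. Fix $0<m<1$.

\begin{definition}
The \emph{mass radius} at $x\in X$ is
$r(x)=\min\{t\ge0:\mu(B(x,t))\ge m\}$.\end{definition}

\begin{claim}\label{claim:radius}
The function $r$ is positive and $1$-Lipschitz, and $\mu(B(x,t))<m$ whenever
$t<r(x)$.
\end{claim}
\begin{proof}
Positivity holds because there are no atoms. The Lipschitz bound follows from
$B(y,r(y))\subseteq B(x,r(y)+d(x,y))$. The last assertion is the definition.
\end{proof}

By compactness, $r$ is bounded above and bounded away from zero.

\myparagraph{Annuli and cells.}
Each of our two kinds of pieces comes with a larger open set, its \emph{hull}.

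\begin{definition}
Let $q\in X$. For $0<\alpha\le\beta$, an \emph{annulus} and its hull are
\[
Z=\{x:\alpha\le d(x,q)\le\beta\},\qquad
Z^+=\{x:\alpha/2<d(x,q)<2\beta\}.
\]
For $0<s\le R$, a \emph{cell} and its hull are
\begin{align*}
W(q,R,s)&=\{x:d(x,q)\le R,\ s\le r(x)\le2s\},\\
W^+(q,R,s)&=\{x:d(x,q)<2R,\ s/2<r(x)<4s\}.
\end{align*}
\end{definition}

We also use a standard consequence of the min--max principle. If $k+1$ nonzero
Lipschitz functions on $M$ have pairwise disjoint nonvanishing sets, then
$\lambda_k$ is at most the largest of their Rayleigh quotients.

\section{Decomposition without doubling}
\label{sec:decomp}

We begin by partitioning $X$ according to location and scale. A \emph{scale} is
a number $s\in2^{\mathbb Z}$.

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\textsf{Partition}$(X,\mu,m)$
\begin{enumerate}
\item Start with $Q=\emptyset$. While some point $x$ satisfies
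$d(x,q)\ge3r(x)$ for all $q\in Q$, add to $Q$ such a point with minimum $r(x)$.
\item Reorder $Q$ so that each point is as far as possible from the set of its
predecessors. Let $D(q)$ be that distance, with $D=\infty$ for the first point.
Put $Q_t=\{q\in Q:D(q)>t\}$.
\item Assign $x\in X$ to the pair $(q,s)$, where $s$ is the scale with
$s\le r(x)<2s$, and $q$ is the first point of $Q_s$ with $d(x,q)<7s$.
Let $E(q,s)$ be the set of points assigned to $(q,s)$.
\end{enumerate}
\end{minipage}}
\end{center}

Step~1 builds a density net, as in Chan, Dinitz and Gupta~\cite{CDG} and the
\textsf{Declutter} procedure of Buchet, Dey, Wang and Wang~\cite{BDWW}. Step~2
is the farthest-first ordering of Gonzalez~\cite{Gonzalez}. Since $D$ is
nonincreasing along this ordering, distinct points of $Q_t$ are more than $t$
apart, and every point of $Q$ is within distance $t$ of $Q_t$.

\begin{lemma}\label{lem:net}
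We have $|Q|\le1/m$. The sets $E(q,s)$ partition $X$, and finitely many of them
are nonempty. If $E(q,s)\ne\emptyset$, then $r(q)/9<s<D(q)$.
\end{lemma}
\begin{proof}
The points available in Step~1 form a decreasing sequence of compact sets, so
the minima exist and are nondecreasing. If $q'$ is selected after $q$, then
$d(q,q')\ge3r(q')>r(q)+r(q')$. Hence the balls $B(q,r(q))$ are disjoint. Each
has mass at least $m$, so $|Q|\le1/m$.

When Step~1 stops, $d(x,Q)<3r(x)$ for every $x$. If $s\le r(x)<2s$, it follows
that $d(x,Q_s)<7s$, so Step~3 is well defined. Only finitely many scales occur.
Finally, $x\in E(q,s)$ implies $r(q)\le r(x)+d(x,q)<9s$.
\end{proof}

The number of scales is not controlled by $m$. However, only $O(1/m)$ pairs see
any branching of the net. Call $(q,s)$ \emph{active} if $r(q)/9<s<D(q)$. An
active pair is \emph{quiet} if
\begin{enumerate}
\item[(Q1)] $s\ge2r(q)$;
\item[(Q2)] $D(q)>400s$;
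\item[(Q3)] no point of $Q$ has distance in $[s/100,100s]$ from $q$.
\end{enumerate}
The following count is the one behind the linear size of compressed
net-trees~\cite{HM}.

\begin{lemma}\label{lem:count}
At most $29|Q|$ active pairs are not quiet.
\end{lemma}
\begin{proof}
For a given $q$, at most $5$ active pairs violate (Q1), and at most $9$ violate
(Q2). Suppose that $(q,s)$ satisfies (Q2) and that $q'\in Q$ violates (Q3).
Choose $q''\in Q_{s/200}$ within distance $s/200$ of $q'$. Then
$0<d(q,q'')<101s$. Since $q\in Q_{101s}$, we have $q''\notin Q_{101s}$, and so
\[
s/200<D(q'')\le101s.
\]
Charge $(q,s)$ to $q''$. For a given $q''$, these inequalities allow at most
$15$ scales. At each scale there is at most one possible $q$, because the points
of $Q_{400s}$ are more than $400s$ apart.
\end{proof}

A quiet pair describes a shell around $q$, and shells with different centers do
not meet.

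\begin{lemma}\label{lem:quiet}
If $(q,s)$ is quiet, then $s/2\le d(x,q)<7s$ for $x\in E(q,s)$. If $(q,s)$ and
$(q',s')$ are quiet and $q\ne q'$, then the sets
\[
\{x:s/4<d(x,q)<16s\}\quad\text{and}\quad\{x:s'/4<d(x,q')<16s'\}
\]
are disjoint.
\end{lemma}
\begin{proof}
For $x\in E(q,s)$, condition (Q1) gives $d(x,q)\ge r(x)-r(q)\ge s/2$.

For the second assertion, assume $s'\le s$ and let $x$ lie in both sets. Then
$d(q,q')<32s$, so (Q3) gives $d(q,q')<s/100$. Therefore
$16s'>d(x,q')>s/4-s/100$, which implies $s'>s/67$. By (Q2), both centers belong
to $Q_{400s'}$. Thus $d(q,q')>400s'>s$, a contradiction.
\end{proof}

We can now state the decomposition. Put $\kappa=1/250$.

\begin{theorem}\label{thm:decomp}
For every integer $p\ge1$, at least one of the following holds.
\begin{enumerate}
\item[(A)] There are at least $4/m$ annuli $Z$ with disjoint hulls such that
$\mu(Z)\ge\kappa m$ and $\mu(Z^+)\le m$.
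\item[(B)] There is a finite family of cells $W=W(q,R,s)$ with disjoint hulls
and total mass at least $768^{-p}$, each satisfying
\[
R\ge8s,\qquad
\mu(W)\ge\kappa m\left(\frac{R}{8s}\right)^{2p},\qquad
\mu(W^+)\le768^p\mu(W).
\]
\end{enumerate}
\end{theorem}
\begin{proof}
Call $E(q,s)$ \emph{heavy} if its mass is at least $\kappa m$, and \emph{light}
otherwise.

\textbf{Case 1:} the light sets have total mass at least $1/2$.

For each $q$, split its quiet scales into maximal runs of consecutive scales.
By Lemma~\ref{lem:count}, there are at most $30/m$ runs in total. Scan each run
upward, and close a group of scales as soon as its light sets have total mass at
least $\kappa m$. The light sets of a group have total mass less than
$2\kappa m$, and each run leaves light mass less than $\kappa m$ ungrouped. The
light sets of pairs that are not quiet have total mass at most $29\kappa$.
Hence the groups contain light mass at least $1/2-59\kappa>1/4$, and there are
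at least $1/(8\kappa m)$ groups.

To a group at $q$ with smallest scale $s_1$ and largest scale $s_2$, associate
the annulus
\[
Z=\{x:s_1/2\le d(x,q)\le8s_2\}.
\]
Its hull is the union of the shells $\{s/4<d(x,q)<16s\}$ over the scales of the
group. Lemma~\ref{lem:quiet} shows that $\mu(Z)\ge\kappa m$ and that hulls with
different centers are disjoint. For each center, keep every sixth group,
starting with the first. Scales in different kept groups with the same center
differ by a factor of at least $64$, so all the remaining hulls are disjoint.
At least $1/(48\kappa m)>5/m$ annuli remain, and at most $1/m$ of their hulls
have mass greater than $m$. This proves (A).

\textbf{Case 2:} the heavy sets have total mass at least $1/2$.

Keep one residue class of $\log_2s$ modulo $3$ whose heavy sets have total mass
at least $1/6$. Hulls of cells at different kept scales are disjoint, because
the intervals $(s/2,4s)$ are disjoint.

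Fix a kept scale $s$. For each heavy set $E(q,s)$, let $j\ge0$ be the largest
integer such that
\[
\mu\bigl(W(q,8s\cdot2^j,s)\bigr)\ge\kappa m\,4^{pj},
\]
and put $R_q=8s\cdot2^j$. The inequality holds for $j=0$ and fails for large
$j$. By maximality,
\begin{equation}\label{eq:growth}
\mu\bigl(W(q,8R_q,s)\bigr)\le64^p\,\mu\bigl(W(q,R_q,s)\bigr).
\end{equation}
As in Vitali's covering lemma, consider these centers in nonincreasing order of
$R_q$. Select $q$ unless $d(q,q')<2R_q+2R_{q'}$ for some previously selected
$q'$. The selected cells $W(q,R_q,s)$ have disjoint hulls. Every heavy set at
this scale lies in $W(q',8R_{q'},s)$ for a selected $q'$. By~\eqref{eq:growth},
the selected cells at all kept scales have total mass at least $64^{-p}/6$.

Discard the cells with $\mu(W^+)>12\cdot64^p\mu(W)$. Since the hulls are
disjoint, the discarded cells have total mass at most $64^{-p}/12$. As
$12\cdot64^p\le768^p$, the remaining cells satisfy (B).
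\end{proof}

A hull can have exponentially more mass than its cell. The usual pigeonhole
argument over thin layers replaces this loss by a factor $p$ in the gradient.

\begin{proposition}\label{prop:cutoff}
For each cell $W=W(q,R,s)$ in \textup{(B)}, there is a $(2p/s)$-Lipschitz
function $\chi:X\to[0,1]$ such that, with $U=\{\chi>0\}$ and
$w=\int\chi^2\,d\mu$,
\[
U\subseteq W^+,\qquad w\ge\mu(W),\qquad\mu(U)\le768\,w.
\]
\end{proposition}
\begin{proof}
The function
\[
F(x)=\max\left\{0,\ \frac{d(x,q)-R}{R},\ \frac{2(s-r(x))}{s},\
\frac{r(x)-2s}{2s}\right\}
\]
is $(2/s)$-Lipschitz, with $W=\{F=0\}$ and $W^+=\{F<1\}$. Put $b_0=\mu(W)$ and
$b_j=\mu\{F<j/p\}$ for $1\le j\le p$. Since $b_p\le768^pb_0$, some $0\le j<p$
satisfies $b_{j+1}\le768\,b_j$. Take
$\chi=\min\{1,\max\{0,j+1-pF\}\}$. Then $w\ge b_j\ge b_0$ and $\mu(U)=b_{j+1}$.
\end{proof}

\section{Eigenvalue bounds from plane waves}
\label{sec:waves}

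Alternative (B) may provide very few cells. When the metric is Euclidean, we can
compensate by using many functions on each cell.

In this section, $\mu$ is the Riemannian volume of $M$ normalized to have mass
one. We also write $\mu$ for its image under a map $\phi$, and identify a
function on $X=\phi(M)$ with its pullback to $M$. We denote the operator and
Hilbert--Schmidt norms by $\|\cdot\|_{op}$ and $\|\cdot\|_{HS}$.

\begin{theorem}\label{thm:waves}
Let $\phi:M\to\R^N$ be a smooth map whose fibers have measure zero. Suppose that
an integer $a\ge2$, a continuous function $h\ge0$ on $M$, and a number $A>0$
satisfy
\[
\|d\phi\|_{op}\le h,\qquad\|d\phi\|_{HS}^2\le a\,h^2,
\]
and
\begin{equation}\label{eq:energy}
\int_{\phi^{-1}(B(x,t))}h^a\,d\mu\le A\,t^a
\qquad\text{for all }x\in\phi(M),\ t>0.
\end{equation}
Then $\lambda_k\le C\,a\,\min\{a,\log(k+1)\}\,(Ak)^{2/a}$ for every $k\ge1$.
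\end{theorem}

Neither $N$ nor the dimension of $M$ appears in the conclusion. Also,
\eqref{eq:energy} is only an upper bound on the energy in a ball, and implies no
doubling property of $\mu$.

\paragraph*{Proof for Theorem~\ref{thm:waves}.}
We apply Theorem~\ref{thm:decomp} to $X=\phi(M)$ with the Euclidean distance.
The parameters $m$ and $p$ are chosen at the end. Lemma~\ref{lem:annuli} treats
the annuli, as in~\cite{Korevaar,GNY}. For the cells we construct a random
function. Lemma~\ref{lem:flat} shows that its mean square component along any
eigenfunction is small, while Lemma~\ref{lem:cost} bounds its mean energy.
Together they force many small eigenvalues. Averaging plane waves to bound
eigenvalues from above is an idea of Kr\"oger~\cite{Kroger}.

\begin{lemma}\label{lem:annuli}
If \textup{(A)} holds and $m\le1/k$, then $\lambda_k\le C(A/m)^{2/a}$.
\end{lemma}
\begin{proof}
For an annulus $Z$ with center $q$ and radii $\alpha\le\beta$, let $f$ equal $1$
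on $Z$, vanish outside $Z^+$, and interpolate linearly in $d(\cdot,q)$. Almost
everywhere, $|\nabla f|\le2h/\alpha$ on the inner transition region and
$|\nabla f|\le h/\beta$ on the outer one, and $\nabla f=0$ elsewhere.
By~\eqref{eq:energy}, $\int|\nabla f|^a\,d\mu\le2^{a+1}A$. H\"older's inequality
gives
\[
\frac{\int|\nabla f|^2\,d\mu}{\int f^2\,d\mu}
\le\frac{(2^{a+1}A)^{2/a}\,m^{1-2/a}}{\kappa m}\le C(A/m)^{2/a}.
\]
There are at least $4/m\ge k+1$ such functions, with disjoint nonvanishing sets.
\end{proof}

Assume from now on that (B) holds. For each cell $W=W(q,R,s)$, take $\chi_W$,
$U_W$ and $w_W$ from Proposition~\ref{prop:cutoff}, and put
\[
u_W=\frac{w_W}{m},\qquad\tau_W=\frac{8\log(2+u_W)}{s^2}.
\]
Let $\xi_W$ be a centered Gaussian vector in $\R^N$ with covariance $\tau_WI$,
and let $\sigma_W$ be a uniform random sign, all independent. Define
\[
f_W(x)=\chi_W(x)\,e^{i\langle\xi_W,x\rangle},\qquad f=\sum_W\sigma_Wf_W.
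\]
Since the sets $U_W$ are disjoint,
\begin{equation}\label{eq:norm}
\int|f|^2\,d\mu=\sum_Ww_W\ge768^{-p}.
\end{equation}

\begin{lemma}\label{lem:flat}
Every unit vector $\psi\in L^2(M,\mu)$ satisfies
$\E|\langle f,\psi\rangle|^2\le769\,m$.
\end{lemma}
\begin{proof}
The expectation is the quadratic form at $\psi$ of the symmetric nonnegative
kernel
\[
K(x,y)=\E\bigl[f(x)\overline{f(y)}\bigr]
=\sum_W\chi_W(x)\chi_W(y)\,e^{-\tau_W|x-y|^2/2}.
\]
For a given $x$, at most one cell contributes. If $x\in U_W$, then $r(x)>s/2$,
so Claim~\ref{claim:radius} gives $\mu(B(x,s/2))<m$. Hence
\[
\int K(x,y)\,d\mu(y)\le m+\mu(U_W)\,e^{-\tau_Ws^2/8}
\le m+\frac{768\,w_W}{2+u_W}\le769\,m.
\]
Schur's test bounds the operator norm by the same quantity.
\end{proof}

\begin{lemma}\label{lem:cost}
For each cell $W$, writing $u=u_W$,
\[
\E\int|\nabla f_W|^2\,d\mu\le
C\bigl(p^2+a\log(2+u)\bigr)\,u^{1/p-2/a}\,(A/m)^{2/a}\,w_W.
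\]
\end{lemma}
\begin{proof}
The gradient of $f_W$ vanishes almost everywhere outside $U_W$. Almost
everywhere on $U_W$,
\[
\E|\nabla f_W|^2=|\nabla\chi_W|^2+\tau_W\chi_W^2\|d\phi\|_{HS}^2
\le\frac{4p^2+8a\log(2+u)}{s^2}\,h^2.
\]
Since $U_W\subseteq B(q,2R)$, H\"older's inequality and~\eqref{eq:energy} give
\begin{equation}\label{eq:holder}
\int_{U_W}h^2\,d\mu\le A^{2/a}(2R)^2(768\,w_W)^{1-2/a}
\le CR^2u^{-2/a}(A/m)^{2/a}\,w_W.
\end{equation}
Finally, $u\ge\kappa\,(R/(8s))^{2p}$ by (B), so $(R/s)^2\le Cu^{1/p}$.
\end{proof}

\myparagraph{Putting everything together.}
Choose
\[
p=\min\{a,\lceil\log_2(k+1)\rceil\},\qquad m=\frac{768^{-p}}{1600\,k}.
\]
Since $p\le a$, we have $m^{-2/a}\le Ck^{2/a}$. Lemma~\ref{lem:annuli} therefore
proves the theorem under (A).

Under (B), every cell has $\kappa\le u\le1/m$. We claim that
\begin{equation}\label{eq:trade}
\bigl(p^2+a\log(2+u)\bigr)\,u^{1/p-2/a}\le C\,ap.
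\end{equation}
If $p=a$, this follows from $u^{-1/a}\le C$ and $u^{-1/a}\log(2+u)\le Ca$, which
hold for all $u\ge\kappa$. If $p<a$, then $k<2^p$, and so $u\le1/m\le e^{Cp}$.
In this case $\log(2+u)\le Cp$, $u^{1/p}\le C$ and $u^{-2/a}\le C$. This
proves~\eqref{eq:trade}.

Summing Lemma~\ref{lem:cost} over the cells now gives
\[
\E\int|\nabla f|^2\,d\mu\le\Lambda\sum_Ww_W,
\qquad\text{with }\Lambda=C\,ap\,(Ak)^{2/a}.
\]
Let $\psi_0,\psi_1,\dots$ be an orthonormal eigenbasis, and put
$t_j=\E|\langle f,\psi_j\rangle|^2$. Then $\sum_jt_j=\sum_Ww_W$ and
$\sum_j\lambda_jt_j\le\Lambda\sum_jt_j$. By Markov's inequality
and~\eqref{eq:norm},
\[
\sum_{j:\,\lambda_j\le2\Lambda}t_j\ge\frac{768^{-p}}{2}=800\,km.
\]
Each term is at most $769\,m$ by Lemma~\ref{lem:flat}. The sum therefore has
more than $k$ terms, which means that $\lambda_k\le2\Lambda$.
\hfill$\blacksquare$

\section{Geometric consequences}
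\label{sec:applications}

\myparagraph{Conformal volume.}
As in~\cite{KokConf}, a M\"obius transformation that expands a small ball turns
the global volume bound into a local one.

\begin{proof}[Proof of Theorem~\ref{thm:conformal}]
Rescale $g$ to have unit volume. Let $\phi:M\to S^N\subset\R^{N+1}$ be a
conformal immersion, with $\phi^*g_S=h^2g$. Its fibers are finite,
$\|d\phi\|_{op}=h$, and $\|d\phi\|_{HS}^2=nh^2$.

Fix $x\in S^N$ and $0<t\le1$. Let $\gamma$ be the dilation by $1/t$ in
stereographic coordinates centered at $x$. Its stretching factor at $y\in S^N$
is
\[
\frac{1/t}{1+(t^{-2}-1)\,|x-y|^2/4},
\]
which is at least $1/(2t)$ when $|x-y|\le t$. Hence
\[
\int_{\phi^{-1}(B(x,t))}h^n\,d\mu
\le(2t)^n\,\Vol\bigl(M,(\gamma\circ\phi)^*g_S\bigr)\le2^nV_c(\phi)\,t^n.
\]
For $t>1$, the same bound follows by taking $\gamma$ to be the identity. Apply
Theorem~\ref{thm:waves} with $a=n$ and $A=2^nV_c(\phi)$, and take the infimum
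over $\phi$ and $N$.
\end{proof}

The proof applies without change if branched immersions of surfaces are allowed
in the definition of $V_c$.

On the round sphere, $V_c(S^n)=\Vol(S^n)$ and~\eqref{eq:first} is an equality.
Weyl's law gives
\[
\lim_{k\to\infty}\frac{\lambda_k\Vol(S^n)^{2/n}}{(k\,V_c(S^n))^{2/n}}
=\frac{4\pi^2}{(\omega_n\Vol(S^n))^{2/n}}\ge c\,n^2.
\]
This proves the optimality assertions made after Theorem~\ref{thm:conformal}.

Li and Yau~\cite{LY} showed that a closed surface immersed in $\R^N$ satisfies
$V_c(M)\le\int_M|H|^2\,dA$. Here $H$ is the mean curvature vector, normalized to
have length one on the unit sphere. We obtain the following.

\begin{corollary}
Let $M$ be a closed connected surface immersed in a Euclidean space of any
dimension. Every metric $g$ conformal to the induced metric satisfies
\[
\lambda_k(g)\,\mathrm{Area}(M,g)\le C\,k\int_M|H|^2\,dA\qquad(k\ge1).
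\]
\end{corollary}

\myparagraph{K\"ahler metrics.}
We normalize the Fubini--Study metric $g_{FS}$ to have holomorphic sectional
curvature $4$. In a standard affine chart,
\begin{equation}\label{eq:fs}
\frac{|v|^2}{(1+|z|^2)^2}\le (g_{FS})_z(v,v)\le|v|^2.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:kahler}]
Following~\cite{BLY}, send a point of $\CP^N$ to the orthogonal projection onto
the corresponding line. This embedding $\Pi$ into the Hermitian matrices pulls
the Hilbert--Schmidt metric back to $2g_{FS}$. Put $\Phi=\Pi\circ\phi$ and
$h=\|d\Phi\|_{HS}$. The fibers of $\Phi$ are proper analytic subsets, so they
have measure zero. Since $\phi$ is holomorphic,
\[
h^2\,\omega^n=4n\,\phi^*\omega_{FS}\wedge\omega^{n-1},
\qquad\text{and so}\qquad\int h^2\,d\mu=4n\deg_\omega\phi.
\]
The right side is cohomological. It is therefore unchanged when $\phi$ is
composed with a projective linear transformation.

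Fix $0<t\le1$ and a standard affine chart centered at any given point. We have
$\|\Pi(z)-\Pi(0)\|_{HS}^2=2|z|^2/(1+|z|^2)$, so the Hilbert--Schmidt ball of
radius $t$ lies in $\{|z|\le t\}$. On this set, \eqref{eq:fs} shows that the
projective transformation $\gamma(z)=z/t$ satisfies
$\gamma^*g_{FS}\ge g_{FS}/(4t^2)$. Consequently,
\[
\int_{\Phi^{-1}(B(\Pi(0),t))}h^2\,d\mu
\le4t^2\cdot4n\deg_\omega(\gamma\circ\phi)=16n\,(\deg_\omega\phi)\,t^2.
\]
This bound is trivial for $t>1$. Apply Theorem~\ref{thm:waves} to $\Phi$ with
$a=2$ and $A=16n\deg_\omega\phi$.
\end{proof}

\myparagraph{Nonnegative Ricci curvature.}
Plane waves are not available in this case. Instead, volume comparison
guarantees that the cells are numerous.

\begin{proof}[Proof of Theorem~\ref{thm:ricci}]
Rescale $g$ to have unit volume, and let $g_0=h^2g$ have nonnegative Ricci
curvature. Apply Theorem~\ref{thm:decomp} with $p=n$ to $X=M$, using the
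distance of $g_0$ and the volume measure $\mu$ of $g$. An $L$-Lipschitz function
on $X$ has $g$-gradient at most $Lh$. Bishop's inequality gives
\[
\int_{B(x,t)}h^n\,d\mu=\Vol_{g_0}(B(x,t))\le\omega_nt^n.
\]
These are the only geometric facts used in Lemma~\ref{lem:annuli} and
in~\eqref{eq:holder}. Both therefore apply with $a=n$ and $A=\omega_n$.

Consider a cell $W=W(q,R,s)$ in (B), and a maximal subset of $W$ with pairwise
distances greater than $s/2$. By the Bishop--Gromov inequality, this subset has
at most $(1+8R/s)^n\le(9R/s)^n$ points. The balls of radius $s/2$ around them
cover $W$, and each has $\mu$-mass less than $m$ because $r\ge s$ on $W$. Thus
\[
\kappa m\left(\frac{R}{8s}\right)^{2n}\le\mu(W)\le m\left(\frac{9R}{s}\right)^n.
\]
It follows that $R/s\le576/\kappa$, and hence $\mu(W)\le C_0^nm$ with
$C_0=5184/\kappa$. Choose $m=(768\,C_0)^{-n}/(k+1)$. Then (B) provides at least
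$k+1$ cells. By Proposition~\ref{prop:cutoff}, inequality~\eqref{eq:holder} and
$u\ge\kappa$, their cutoffs have Rayleigh quotients at most
\[
C\,n^2\,(\omega_n/m)^{2/n}\le C\,n\,k^{2/n}.
\]
Under (A), Lemma~\ref{lem:annuli} gives a bound at least as good.

For the lower bound, the Minkowski--Hlawka theorem provides a lattice
$L\subset\R^n$ of covolume one whose shortest nonzero vector has length
$\ell\ge c\sqrt n$. The torus $\R^n/L^*$ has unit volume, and its eigenvalues
are $4\pi^2|v|^2$ for $v\in L$. Write $\lambda_k=4\pi^2t^2$. Then $t\ge\ell$,
and a packing argument gives $k+1\le(1+2t/\ell)^n\le(3t/\ell)^n$. Therefore
$\lambda_k\ge c\,n\,k^{2/n}$.
\end{proof}

\section{Discussions}
\label{sec:discussion}

We have not optimized the absolute constants, and the results do not identify
the metrics that maximize $\lambda_k$. In particular,
Theorem~\ref{thm:conformal} does not recover the sharp constant
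in~\eqref{eq:first}. For surfaces, what is the smallest $C$ such that
$\lambda_k\,\mathrm{Area}\le C\,k\,V_c$ always holds? The sphere shows that
$C\ge2$.

The factor $\min\{n,\log(k+1)\}$ has the right order for bounded $k$ and in the
limit $k\to\infty$. We have not determined the right order in between. For
example, the round sphere has $\lambda_1=\cdots=\lambda_{n+1}$, whereas our
bound allows a factor $\log n$ over this range. Is that factor necessary?

Finally, the Euclidean structure of the target enters only through the Gaussian
kernel in Lemmas~\ref{lem:flat} and~\ref{lem:cost}. Theorem~\ref{thm:decomp}
holds in every compact metric space. It would be interesting to know which other
targets admit kernels with comparable decay and energy.

\end{document}
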